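\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\hh}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ms}{SS}

\begin{document}

\title{Legendrian Isotopies That Need Arbitrarily Many Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Arnold, Chekanov and Pushkar proved that a Legendrian isotopy turning a plane circle inside out must pass through a front with at least four cusps. We show that for general plane curves no fixed number of cusps is enough. For each $k$ we construct a system of $k$ smooth closed curves that can be turned inside out, but only by passing through a front in which all $k$ components have cusps at once. In standard contact $\rr^3$ we construct, for each even $k$, a link with $2k$ cusps whose best Legendrian reversal needs exactly $4k$ cusps, although a smooth isotopy reverses it without creating any critical point. The proofs use graded normal rulings, microlocal sheaves, and normal forms of complexes on a line.
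\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A wave front that moves through the plane acquires and loses cusps. Some of these are accidents of the motion, while others are forced by contact topology. In this article we study how many cusps can be forced to exist at the same time. A co-oriented front lifts to a Legendrian curve in the space $\cc = \rr^2 \times S^1$ of co-oriented contact elements, and the motions we allow are the isotopies of this lift through embedded Legendrian curves. The \emph{cusp number} of a generic isotopy is the largest number of cusps on any of its fronts.

Let $\Gamma$ be a co-oriented immersed curve, possibly with several components. An \emph{eversion} of $\Gamma$ is a Legendrian isotopy from $\Gamma$ to the same curve with the opposite co-orientation. The inner equidistants of an ellipse show that a circle has an eversion with cusp number four. Arnold conjectured that this cannot be improved; see \cite{A94,A96}. Chekanov and Pushkar proved the conjecture with their theory of pseudo-involutions, or normal rulings.

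\begin{thm}[\cite{CP}]
Every generic eversion of a circle has cusp number at least four.
\end{thm}

Guillermou \cite{Gu} treats Arnold's three-cusp conjecture on the sphere by restricting sheaves to curves and decomposing them there. In both conjectures the bound is a small constant. Adding components does not obviously raise it: circles lying outside one another can be everted one at a time, so four cusps suffice for any number of them. One is led to ask whether some constant suffices for every curve that has an eversion. More generally, can the cusp number needed to join two Legendrian isotopic plane fronts be bounded in terms of the number of cusps of those two fronts? We know of no earlier answer, and of no earlier curve shown to need more than four cusps.

There is a parallel question in $(\rr^3, \ker(dz - y\,dx))$, where the cusps of a front are the critical points of $x$. Here smooth topology already gives obstructions. Johnson and Tomova \cite{JT} showed that exchanging the sides of a bridge sphere can require many additional bridges. Such obstructions apply equally to smooth and to Legendrian isotopies, and they leave open how many further cusps the Legendrian condition can force. Breen, Christian, and Wu \cite{BCW} recently used normal rulings to study the analogous increase in the number of crossings for fronts of the unknot.

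\subsection{Results}

Our first theorem answers both planar questions in the negative.

\begin{thm}
\label{t:plane}
For every $k \geq 1$ there is a generic, locally convex, immersed curve $\Gamma_k \subset \rr^2$ with $k$ components, each having three double points, such that:
\begin{enumerate}
\item $\Gamma_k$ has a generic eversion with cusp number at most $6k$; and
\item every generic eversion of $\Gamma_k$ passes through a front in which every component has cusps. In particular, its cusp number is at least $2k$.
\end{enumerate}
\end{thm}

In $\rr^3$ we obtain an exact value, for links where there is no smooth obstruction at all. We write $-L$ for the oriented link $L$ with the orientations of all components reversed.

\begin{thm}
\label{t:space}
For every even $k \geq 2$ there is an oriented Legendrian link $L_k \subset \rr^3$, whose front has $k$ components and $2k$ cusps, such that:
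\begin{enumerate}
\item there is a smooth isotopy from $L_k$ to $-L_k$ during which $x$ always has exactly $2k$ critical points on the link; and
\item $L_k$ is Legendrian isotopic to $-L_k$, and the least cusp number of a generic Legendrian isotopy between them is exactly $4k$.
\end{enumerate}
\end{thm}

The isotopies in both theorems are allowed to permute the components. The two lower bounds have a common mechanism. Whenever a component has as few cusps as possible, we attach an integer to it, called its level. The links are built so that any two levels that are defined at the same time are equal, while the isotopy must change them all. That Legendrian invariants detect the relative grading of two components goes back to Traynor \cite{Tr} and Mishachev \cite{Mi}.

Our examples use many components, and the argument depends on this. We do not settle whether the cusp number needed to evert a \emph{connected} curve is unbounded, nor whether fronts of the Legendrian unknot can require arbitrarily many additional cusps.

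\subsection{Outline of the article}

Section~\ref{s:background} collects the facts we use about fronts, rulings, and sheaves. In Section~\ref{s:levels} we define level functions and show how they bound the cusp number. Theorem~\ref{t:space} is proved in Section~\ref{s:space}. In Section~\ref{s:sheaves} we study the degrees of sheaves along immersed fronts, and in Section~\ref{s:plane} we apply this to prove Theorem~\ref{t:plane}.

\section{Background}
\label{s:background}

\subsection{Fronts and generic isotopies}

A point of $\cc$ is a pair $(q,u)$ with $q \in \rr^2$ and $u$ a unit vector. A curve in $\cc$ is Legendrian if $\langle u, dq \rangle$ vanishes on it. Its front is its projection to the $q$-plane, co-oriented by $u$. The front of a Legendrian link in $\rr^3$ is its projection to the $xz$-plane.

A front is \emph{generic} if its only singularities are semicubical cusps and transverse double points. An isotopy is \emph{generic} if its fronts are generic except at finitely many times, at each of which a single standard bifurcation occurs. These are the birth or death of a swallowtail, the passage of a cusp through a branch, a triple point, and, in $\cc$ only, a tangency of oppositely co-oriented branches. The remaining times are called \emph{generic times}. An isotopy between links with generic fronts becomes generic after a $C^\infty$-small perturbation with fixed ends. Each component of a generic front has an even number of cusps. This number changes only at a swallowtail, where it changes by two on one component.

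On a parametrized component, the singular points of the front are the zeros of one function, which we call the \emph{speed}. The speed is $x'$ in $\rr^3$ and $\langle u^\perp, q' \rangle$ in $\cc$. The next lemma lets us check upper bounds on isotopies that are not generic.

\begin{lem}
\label{l:zeros}
Suppose each member of a compact family of smooth functions on a circle has at most $m$ zeros, counted with multiplicity. Then so does every function that is sufficiently $C^m$-close to a member of the family.
\end{lem}

\begin{proof}
Otherwise there are functions, each with $m+1$ chosen zeros counted with multiplicity, that converge in $C^m$ to a member $f$ of the family. Pass to a subsequence along which these zeros converge. By Rolle's theorem, a point at which $r$ of them meet is a zero of $f$ of multiplicity at least $r$. So $f$ has at least $m+1$ zeros.
\end{proof}

\subsection{Graded normal rulings}

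Consider a generic front in the $xz$-plane. A \emph{strand} is a smooth arc joining two consecutive cusps. A \emph{Maslov potential} assigns an integer to each strand so that, at each cusp, the value on the upper strand exceeds the value on the lower strand by one. A potential is carried uniquely along a generic isotopy, by keeping its values away from each bifurcation. An \emph{eye} is a connected front with two cusps and no crossings.

\begin{defn}
A \emph{normal ruling} is a set of crossings, called \emph{switches}, with the following properties. Smoothing all switches horizontally produces a union of eyes. The two strands at a switch belong to different eyes, and the vertical line through the switch meets the discs bounded by these eyes in intervals that are nested or disjoint. The ruling is \emph{graded} if the two strands at each switch have the same potential.
\end{defn}

Rulings were introduced independently in \cite{CP} and \cite{Fu}.

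\begin{thm}[\cite{CP}]
\label{t:rulings}
If a Maslov potential on a Legendrian link is carried along a generic isotopy, then the number of graded normal rulings is the same at all generic times.
\end{thm}

\subsection{Sheaves along a plane front}

Let $\kk = \zz/2$. We work in the bounded derived category of sheaves of $\kk$-vector spaces, and $\ms$ denotes microsupport; see \cite{KS}.

\begin{defn}
A complex $F$ on $\rr^2$ is \emph{attached} to a Legendrian knot $\Lambda \subset \cc$ if it has compact support and every nonzero covector in $\ms(F)$ has the form $(q, -\lambda u)$ with $(q,u) \in \Lambda$ and $\lambda > 0$.
\end{defn}

Such a complex is locally constant off the front. A point of a generic front is \emph{regular} if it is neither a cusp nor a double point. Near a regular point, the \emph{outer side} is the side into which $u$ points, and the other side is the \emph{inner side}. The stalk of $F$ on the front agrees with the stalk on the inner side, so there is a map $F_{\mathrm{in}} \to F_{\mathrm{out}}$. Its fiber $M = \mathrm{Cone}(F_{\mathrm{in}} \to F_{\mathrm{out}})[-1]$ is the \emph{microstalk}. If $Z$ is the closed inner side, then near the point there is a distinguished triangle
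\begin{equation}
\label{e:local}
M_Z \longrightarrow F \longrightarrow (F_{\mathrm{out}})_{\rr^2} \xrightarrow{+1}.
\end{equation}
If the front is generic and immersed, we say $F$ is \emph{pure of degree $d$} when $M \cong \kk[-d]$ at every regular point. For instance, the constant sheaf on a closed disc is pure of degree $0$ along the outward co-oriented boundary.

\begin{thm}[\cite{GKS,KS}]
\label{t:transport}
Let $\Lambda_t$, $t \in [0,1]$, be a generic Legendrian isotopy in $\cc$ with components $\Lambda^1_t, \hdots, \Lambda^k_t$. Suppose the front of $\Lambda_0$ is immersed and $F^i$ is a pure complex attached to $\Lambda^i_0$. Then there are complexes $F^i_t$ attached to $\Lambda^i_t$, with $F^i_0 = F^i$, such that:
\begin{enumerate}
\item $\Hom(F^i_t, F^j_t)$ and $H^*(\rr^2; F^i_t)$ do not depend on $t$; and
\item if the front of $\Lambda^i_t$ is immersed for all $t$ in an interval, then there is one integer $d$ such that $F^i_t$ is pure of degree $d$ at all generic times in that interval.
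\end{enumerate}
\end{thm}

We indicate where this is found in the references. Extend $\Lambda_t$ to a compactly supported contact isotopy. Section~3 of \cite{GKS} provides autoequivalences $K_t$ that move microsupports by this isotopy and act as the identity outside a compact set. In particular they preserve the constant sheaf and compactness of supports. Setting $F^i_t = K_t F^i$ gives (1). The $F^i_t$ are the slices of one complex on $\rr^2 \times [0,1]$, whose microsupport, away from the zero section, lies in the connected conic Lagrangian traced by $\Lambda^i_t$. By Section~7.5 of \cite{KS}, a complex that is simple at one point of such a Lagrangian is simple at every point, and its shift is locally constant where the projection to the base has constant rank. This gives (2).

\section{Levels along an Isotopy}
\label{s:levels}

In this section we isolate the argument shared by the two lower bounds. Let $c_0$ be the least possible number of cusps of a component, so that $c_0 = 0$ in $\cc$ and $c_0 = 2$ in $\rr^3$. Fix a generic isotopy of a $k$-component link over the time interval $[0,1]$.

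\begin{defn}
A component is \emph{plain} at a generic time if it has exactly $c_0$ cusps. A \emph{level function} assigns an integer $d_i(t)$ to each generic time $t$ and each component $i$ that is plain at time $t$, subject to two conditions:
\begin{enumerate}
\item[(L1)] If component $i$ is plain at all generic times of an interval, then $d_i$ is constant there.
\item[(L2)] If components $i$ and $j$ are both plain at time $t$, then $d_i(t) = d_j(t)$.
\end{enumerate}
\end{defn}

Under the hypothesis of (L1), no swallowtail is born or dies on component $i$ in the interior of the interval.

\begin{lem}
\label{l:levels}
Suppose all components are plain at times $0$ and $1$, and there is a level function with $d_1(0) \neq d_1(1)$. Then at some generic time no component is plain. Hence the cusp number is at least $k(c_0 + 2)$.
\end{lem}

\begin{proof}
The generic times form finitely many intervals, and the set of plain components is constant on each. Suppose that none of these sets is empty. By (L1) and (L2), each interval then has a well-defined level. The sets belonging to two consecutive intervals are equal, or differ by the addition or removal of one element. Since both are nonempty, they have a common element, and (L1) shows that the two intervals have the same level. Therefore $d_1(0) = d_1(1)$, a contradiction. Finally, a component that is not plain has at least $c_0 + 2$ cusps.
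\end{proof}

\section{Reversing a Link of Eyes}
\label{s:space}

In this section we construct $L_k$ and prove Theorem~\ref{t:space}. The link consists of eyes, any two of which clasp each other in both vertical orders.

\subsection{The link $L_k$}

Let $k$ be even. Number $2k$ horizontal strands from the bottom, and let $\sigma_p$ be a crossing of the strands in positions $p$ and $p+1$. The \emph{plat closure} of a word in the $\sigma_p$ is the front obtained by joining positions $2p-1$ and $2p$ with a cusp at each end, for $1 \leq p \leq k$. For $1 \leq p < k$ set
\[
B_p = \sigma_{2p}^2 \, \bigl( \sigma_{2p} \sigma_{2p-1} \sigma_{2p+1} \sigma_{2p} \bigr) \, \sigma_{2p}^2 .
\]
In $B_p$, two neighboring pairs of strands clasp, exchange places, and clasp again. The two strands of a pair do not cross each other. Let
\[
O = B_1 B_3 \cdots B_{k-1}, \qquad E = B_2 B_4 \cdots B_{k-2},
\]
and let $L_k$ be the link whose front is the plat closure of $(OE)^{k/2} O$. Each of its $k$ components is an eye. We orient every eye counterclockwise, and give its lower strand potential $0$ and its upper strand potential $1$.

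The factors of $O$ commute, as do those of $E$. Since $k$ is even, the substitution $p \mapsto k-p$ preserves both $O$ and $E$. Drawing commuting factors one above another, we may therefore make the front invariant under each of the reflections $x \mapsto -x$ and $z \mapsto -z$. A reflection turns counterclockwise eyes into clockwise ones. Hence both of the maps
\begin{equation}
\label{e:symmetries}
(x,y,z) \mapsto (x,-y,-z), \qquad (x,y,z) \mapsto (-x,-y,z)
\end{equation}
take $L_k$ to $-L_k$. The first is a rotation about the $x$-axis. Rotations about this axis preserve $x$, which proves Theorem~\ref{t:space}(1).

\begin{lem}
\label{l:two-rulings}
Let $i \neq j$ and $s \in \{1,-1\}$. If $s$ is added to the potential on component $j$, then the sublink of $L_k$ formed by components $i$ and $j$ has at least two graded normal rulings.
\end{lem}

\begin{proof}
The word $(OE)^{k/2}$ permutes the eyes by the $k$ rounds of the odd--even transposition network, in which each pair is exchanged exactly once. Thus the front of the sublink is the plat closure of $B_1^r$ on four strands, for some $r \geq 1$. Adding $s$ on component $j$ has the same effect on rulings as adding $-s$ on component $i$, so we may assume that $i$ starts below $j$.

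The empty set is a graded ruling for every $s$. The first two crossings of the first factor $B_1$ also form a normal ruling, since smoothing them leaves two eyes that are disjoint near both switches. These crossings involve the upper strand of $i$ and the lower strand of $j$, whose potentials are $1$ and $s$. So this ruling is graded for $s = 1$. In the same way, the last two crossings of that factor form a normal ruling. They involve the upper strand of $j$ and the lower strand of $i$, whose potentials are $1+s$ and $0$. So that ruling is graded for $s = -1$.
\end{proof}

\subsection{The lower bound}

\begin{prop}
\label{p:space-lower}
Every generic Legendrian isotopy from $L_k$ to $-L_k$ has cusp number at least $4k$.
\end{prop}

\begin{proof}
Carry the potential along the isotopy. A plain component $i$ has two strands, whose potentials are consecutive integers. Call the smaller one $d_i(t)$. Condition (L1) holds because these strands persist until a swallowtail is born.

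Suppose $i$ and $j$ are plain at time $t$, and add $s \in \{1,-1\}$ to the potential on $j$. By Theorem~\ref{t:rulings} and Lemma~\ref{l:two-rulings}, the sublink they form has a graded ruling with at least one switch. The two strands of a plain component have different potentials, so this switch is a crossing of $i$ with $j$. Hence the sets $\{d_i(t), d_i(t)+1\}$ and $\{d_j(t)+s, d_j(t)+s+1\}$ meet, which means that
\[
| d_j(t) - d_i(t) + s | \leq 1 .
\]
As this holds for both signs of $s$, we get $d_i(t) = d_j(t)$. This is (L2).

At time $0$ every level is $0$, and a strand is oriented to the right exactly when its potential is even. The latter property persists along the isotopy, because direction and parity both change at each cusp. At time $1$ each component is a clockwise eye. Its lower strand points to the left, so its level is odd. Lemma~\ref{l:levels} now applies.
\end{proof}

\subsection{The upper bound}

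\begin{prop}
\label{p:space-upper}
There is a generic Legendrian isotopy from $L_k$ to $-L_k$ in which no component ever has more than four cusps.
\end{prop}

\begin{proof}
If $\Phi = (X,Y)$ is a diffeomorphism of the $xy$-plane preserving $dx \wedge dy$, then $Y\,dX - y\,dx = dS$ for a unique function $S$ with $S(0) = 0$. The map $(X, Y, z+S)$ preserves $dz - y\,dx$. For $\Phi = -\mathrm{id}$, it is the second map in \eqref{e:symmetries}. So any path of such diffeomorphisms from $\mathrm{id}$ to $-\mathrm{id}$ gives a Legendrian isotopy from $L_k$ to $-L_k$.

For $\varepsilon > 0$ and $0 \leq s \leq \pi$, let
\[
\Phi_s(x,y) = \bigl( x \cos s + \tfrac12 x^2 \sin s + \varepsilon y, \; -x/\varepsilon \bigr).
\]
These diffeomorphisms preserve $dx \wedge dy$, and $\Phi_0$ and $\Phi_\pi$ are linear. The matrices in $SL_2(\rr)$ with first row $(1,\delta)$, $0 \leq \delta \leq \varepsilon$, form a connected set containing $\mathrm{id}$ and $\Phi_0$. Those with first row $(-1,\delta)$ form a connected set containing $\Phi_\pi$ and $-\mathrm{id}$. Use these sets to complete $\Phi_s$ to a path from $\mathrm{id}$ to $-\mathrm{id}$.

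Along this path, the speed of a component always has the form
\begin{equation}
\label{e:speed}
(\cos s + x \sin s)\, x' + \delta y', \qquad 0 \leq s \leq \pi, \quad 0 \leq \delta \leq \varepsilon,
\end{equation}
where $(x,y,z)$ parametrizes the original eye. The function $x'$ has two simple zeros, and $x$ takes each value at most twice, counted with multiplicity. So \eqref{e:speed} has at most four zeros, counted with multiplicity, when $\delta = 0$. By Lemma~\ref{l:zeros}, the same is true for all $\delta \leq \varepsilon$ if $\varepsilon$ is small, and it remains true after the isotopy is perturbed to a generic one.
\end{proof}

Propositions~\ref{p:space-lower} and~\ref{p:space-upper} complete the proof of Theorem~\ref{t:space}.

\section{Pure Complexes on Immersed Fronts}
\label{s:sheaves}

In the plane, the level of a component will be the degree of a pure complex attached to it. In this section we show that a nonzero morphism cannot raise this degree, and we relate the degree to cohomology for a curve that has been turned inside out.

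\subsection{The normal form on a line}

A compactly supported constructible complex on $\rr$ is a finite direct sum of complexes $\kk_I[-e]$, where each $I$ is a bounded interval; see \cite{KS18}. This is the sheaf version of Barannikov's normal form \cite{Ba}. As in \cite{Gu}, we apply it to the restrictions of a complex on a surface.

\begin{lem}
\label{l:line}
Let $F$ be pure of degree $d$ along a generic immersed front $\Gamma$. Let $\lambda$ be a line that is transverse to $\Gamma$ and misses its double points. Then $F|_\lambda$ is a finite direct sum of complexes of the forms
\[
\kk_{[a,b]}[-d] \qquad \text{and} \qquad \kk_{(a,b)}[-d+1].
\]
\end{lem}

\begin{proof}
The complex $F|_\lambda$ has compact support and is locally constant off a finite set. At each point of this set its microstalk is $\kk[-d]$. So its stalks are finite-dimensional, and it has a normal form. Each endpoint of a summand $\kk_I[-e]$ contributes a direct summand to the microstalk at that point. A closed endpoint contributes the fiber of $\kk[-e] \to 0$, which is $\kk[-e]$. An open endpoint contributes the fiber of $0 \to \kk[-e]$, which is $\kk[-e-1]$. Hence a closed endpoint forces $e = d$ and an open endpoint forces $e = d-1$. In particular, $I$ is not half-open.
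\end{proof}

\begin{lem}
\label{l:hom}
Let $F$ and $G$ be pure of degrees $d$ and $d'$ along two immersed components of a generic front. If $\Hom(F,G) \neq 0$, then $d' \leq d$.
\end{lem}

\begin{proof}
At most two branches of the two components pass through any point $q$, and if there are two, they are transverse. So some short segment starting at $q$ leaves each of these branches transversally toward its inner side. By the non-characteristic restriction theorem \cite[Proposition~5.4.13]{KS}, the cohomology sheaves of $F$ and $G$ are constant on this segment. Consequently, the vanishing of one of these cohomology sheaves, or of a morphism between two of them, may be checked at points off the two fronts. Every such point lies on a line to which Lemma~\ref{l:line} applies for both $F$ and $G$.

It follows that $F$ has cohomology sheaves only in degrees $d-1$ and $d$, and $G$ only in degrees $d'-1$ and $d'$. Suppose $d' > d$. Then $F$ lies in degrees at most $d$ and $G$ in degrees at least $d$, so
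\[
\Hom(F,G) = \Hom(\hh^d F, \hh^d G).
\]
If $d' > d+1$, then $\hh^d G = 0$. If $d' = d+1$, restrict to a line as above. There $\hh^d F$ is a sum of sheaves $\kk_{[a,b]}$, each of which is generated by a global section. On the other hand, $\hh^d G$ is a sum of sheaves $\kk_{(a,b)}$ on bounded intervals, and these have no nonzero global sections. So every morphism $\hh^d F \to \hh^d G$ vanishes on all such lines, and therefore vanishes.
\end{proof}

\subsection{Inward co-oriented curves}

\begin{lem}
\label{l:inward}
Let $\Gamma$ be a generic immersed closed curve with nowhere vanishing curvature, co-oriented toward its centers of curvature. If $F$ is pure of degree $d$ along $\Gamma$, then $H^j(\rr^2; F) = 0$ for $j \neq d+1$.
\end{lem}

\begin{proof}
Choose a unit vector $v$ so that the finitely many points of $\Gamma$ with $u = -v$ are regular, and let $\psi = \langle v, \cdot \rangle$. These are the only points at which $d\psi$ can lie in $\ms(F)$. Let $q$ be one of them, and subtract a constant so that $\psi(q) = 0$. Since $\Gamma$ bends toward $u$, the restriction of $\psi$ to $\Gamma$ has a nondegenerate maximum at $q$. In suitable coordinates $(s, \psi)$ near $q$, the closed inner side is $Z = \{ \psi \geq -s^2 \}$.

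Near $q$, the set $Z \cap \{\psi < 0\}$ has two contractible components. Hence $R\Gamma_{\{\psi \geq 0\}}(\kk_Z)_q$ is the fiber of the diagonal map $\kk \to \kk^2$, which is $\kk[-1]$. The same functor vanishes on constant complexes. By \eqref{e:local},
\[
R\Gamma_{\{\psi \geq 0\}}(F)_q \cong \kk[-d-1].
\]
The microlocal Morse inequalities \cite[Proposition~5.4.20]{KS} bound $\dim H^j(\rr^2;F)$ by the sum of the dimensions of these local complexes in degree $j$. The lemma follows.
\end{proof}

\section{Everting a System of Plane Curves}
\label{s:plane}

In this section we construct $\Gamma_k$, together with a sheaf on each component and nonzero morphisms in both directions between any two of these sheaves. We then prove Theorem~\ref{t:plane}.

\subsection{The curve $\Gamma_k$}

For $1 \leq i \leq k$, let $\theta_i = 2\pi i/k$. For small $\eta > 0$, define a function on $\rr/4\pi\zz$ by
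\[
g_i(\theta) = \sin\frac{\theta - \theta_i + \eta}{2} \; \sin\frac{\theta - \theta_i}{2} \; \sin\frac{\theta - \theta_i - \eta}{2}.
\]
Since $g_i(\theta + 2\pi) = -g_i(\theta)$, we may regard $g_i$ as a two-valued function on $\rr/2\pi\zz$. Its two branches cross transversally at $\theta_i - \eta$, $\theta_i$, and $\theta_i + \eta$.

The graphs of different $g_i$ also cross transversally, and there are no triple points. To see this, first put $\eta = 0$. Then $|g_i| = |g_j|$ exactly where
\[
\sin^2 \frac{\theta - \theta_i}{2} - \sin^2 \frac{\theta - \theta_j}{2} = \sin\Bigl( \theta - \frac{\theta_i + \theta_j}{2} \Bigr) \sin\frac{\theta_j - \theta_i}{2}
\]
vanishes. These zeros are simple, and $g_i \neq 0$ at each of them. For fixed $\theta$, the number $|\sin((\theta - \theta_i)/2)|$ takes any value for at most two indices $i$. All of this persists for small $\eta$. We also take $\eta$ so small that the arcs $[\theta_i - \eta, \theta_i + \eta]$ are disjoint and that $|g_i| < |g_j|$ on the $i$-th arc for all $j \neq i$.

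Let $e(\theta) = (\cos\theta, \sin\theta)$. For $t \in \rr$, define
\[
\gamma_i^t(\theta) = \bigl( t + g_i(\theta) \bigr) e(\theta) + g_i'(\theta) \, e'(\theta),
\]
co-oriented by $e(\theta)$. Then
\begin{equation}
\label{e:velocity}
(\gamma_i^t)' = (t + g_i + g_i'') \, e',
\end{equation}
so these curves are fronts of Legendrian curves. For each $t$ their lifts form an embedded link, because no two branches of the graphs of the $g_i$ are tangent.

Let $\Gamma_k$ be the union of the curves $\gamma_i^C$ for a large constant $C$. By \eqref{e:velocity}, its components are immersed, locally convex, and co-oriented away from their centers of curvature. In polar coordinates $(r,\vartheta)$, the curve $\gamma_i^C$ is a graph $r = C + \tilde{g}_i(\vartheta)$ over $\rr/4\pi\zz$, and $\tilde{g}_i \to g_i$ in $C^\infty$ as $C \to \infty$. So $\Gamma_k$ is generic when $C$ is large, and each component has three double points.

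The ray at angle $\vartheta$ meets the $i$-th component at radii $\rho_i^-(\vartheta) \leq \rho_i^+(\vartheta)$, which are close to $C - |g_i(\vartheta)|$ and $C + |g_i(\vartheta)|$. The angles of the three double points divide $\rr/2\pi\zz$ into one long open arc $A_i^0$ and two short open arcs $A_i^1$ and $A_i^2$. Let $S_i$ be the complement of $A_i^0$. For large $C$ the arcs $S_i$ are disjoint, and for $i \neq j$ we have
\begin{gather}
\rho_j^- < \rho_i^+ \quad \text{everywhere}, \label{e:everywhere} \\
\rho_j^- < \rho_i^- \leq \rho_i^+ < \rho_j^+ \quad \text{on } S_i. \label{e:window}
\end{gather}

\begin{prop}
\label{p:plane-upper}
The curve $\Gamma_k$ has a generic eversion with cusp number at most $6k$.
\end{prop}

\begin{proof}
Let $t$ decrease from $C$ to $-C$. We have $\gamma_i^{-C}(\theta) = -\gamma_i^C(\theta + 2\pi)$. A subsequent rotation of the plane through the angle $\pi$ therefore brings the front back to $\Gamma_k$, now co-oriented by $-e(\theta)$. No singular points occur during the rotation. Before it, the speed $t + g_i + g_i''$ is a trigonometric polynomial in $\theta/2$ of degree exactly three. So it has at most six zeros, counted with multiplicity. By Lemma~\ref{l:zeros}, this bound survives a generic perturbation.
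\end{proof}

\subsection{Sheaves on the components}

The following sheaves are of the kind used for closures of positive braids in \cite{STZ}. Let $V = \kk^2$, and let $\ell_0, \ell_1, \ell_2$ be its three lines. For a point $q = (r,\vartheta)$ of the plane, define
\[
K_i(q) =
\begin{cases}
0 & \text{if } r \leq \rho_i^-(\vartheta), \\
\ell_a & \text{if } \vartheta \in A_i^a \text{ and } \rho_i^-(\vartheta) < r \leq \rho_i^+(\vartheta), \\
V & \text{if } r > \rho_i^+(\vartheta).
\end{cases}
\]
For each $v \in V$, the set of points $q$ with $v \in K_i(q)$ is open. Hence the $K_i(q)$ are the stalks of a subsheaf $K_i$ of the constant sheaf $V_{\rr^2}$. Set $F^i = V_{\rr^2}/K_i$.

\begin{lem}
\label{l:sheaves}
The sheaves $F^i$ have the following properties.
\begin{enumerate}
\item $F^i$ is attached to the $i$-th component of $\Gamma_k$ and is pure of degree $0$.
\item $H^0(\rr^2; F^i) \neq 0$.
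\item $\Hom(F^i, F^j) \neq 0$ for all $i \neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
The support of $F^i$ is compact. Near a regular point of the curve, $F^i$ is the direct sum of a constant sheaf and the sheaf $\kk_Z$ on the closed inner side. Near the double point between the arcs $A_i^a$ and $A_i^b$, the splitting $V = \ell_a \oplus \ell_b$ writes $F^i$ as the direct sum of the constant sheaves on the closed inner sides of the two branches. This proves (1). The stalk of $F^i$ at the origin is $V$, so $V$ injects into $H^0(\rr^2; F^i)$. This proves (2).

For (3), let $N : V \to V$ be the linear map whose kernel and image are both $\ell_0$. We claim that $N(K_i(q)) \subset K_j(q)$ for every $q$. Suppose $N(K_i(q)) \neq 0$. Then either $r > \rho_i^+(\vartheta)$, or else $\vartheta \in S_i$ and $r > \rho_i^-(\vartheta)$. We must show that $\ell_0 \subset K_j(q)$, and there are three cases.
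\begin{itemize}
\item If $\vartheta \in S_j$, then $\vartheta \notin S_i$. By \eqref{e:window} with $i$ and $j$ exchanged, $r > \rho_i^+(\vartheta) > \rho_j^+(\vartheta)$. So $K_j(q) = V$.
\item If $\vartheta \in S_i$, then $\vartheta \in A_j^0$, and $r > \rho_i^-(\vartheta) > \rho_j^-(\vartheta)$ by \eqref{e:window}. So $K_j(q)$ is $\ell_0$ or $V$.
\item If $\vartheta \notin S_i \cup S_j$, then $\vartheta \in A_j^0$, and $r > \rho_i^+(\vartheta) > \rho_j^-(\vartheta)$ by \eqref{e:everywhere}. Again $K_j(q)$ is $\ell_0$ or $V$.
\end{itemize}
Thus $N$ induces a morphism $F^i \to F^j$. It is nonzero on the stalk at the origin.
\end{proof}

\subsection{The lower bound}

\begin{prop}
\label{p:plane-lower}
In every generic eversion of $\Gamma_k$ there is a generic time at which each component has at least two cusps.
\end{prop}

\begin{proof}
Carry the sheaves $F^i$ along the eversion by Theorem~\ref{t:transport}. If component $i$ is plain at a generic time $t$, then its front is immersed, and we let $d_i(t)$ be the degree of the pure complex $F^i_t$. Condition (L1) is Theorem~\ref{t:transport}(2).

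Suppose $i$ and $j$ are both plain at time $t$. By Theorem~\ref{t:transport}(1) and Lemma~\ref{l:sheaves}(3), both $\Hom(F^i_t, F^j_t)$ and $\Hom(F^j_t, F^i_t)$ are nonzero. Lemma~\ref{l:hom} gives $d_j(t) \leq d_i(t)$ and $d_i(t) \leq d_j(t)$. This is (L2).

At time $0$ every level is $0$, by Lemma~\ref{l:sheaves}(1). At time $1$ every component is locally convex and co-oriented toward its centers of curvature. Also $H^0(\rr^2; F^i_1) \neq 0$, by Theorem~\ref{t:transport}(1) and Lemma~\ref{l:sheaves}(2). So Lemma~\ref{l:inward} gives $d_i(1) = -1$. The proposition now follows from Lemma~\ref{l:levels}.
\end{proof}

Propositions~\ref{p:plane-upper} and~\ref{p:plane-lower} together prove Theorem~\ref{t:plane}.

\begin{thebibliography}{99}

\bibitem{A94} V.~I. Arnold, \emph{Topological invariants of plane curves and caustics}, University Lecture Series, vol.~5, Amer. Math. Soc., 1994.

\bibitem{A96} V.~I. Arnold, \emph{Topological problems of the theory of wave propagation}, Russian Math. Surveys \textbf{51} (1996), no.~1, 1--47.

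\bibitem{Ba} S.~A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem{BCW} J.~Breen, A.~Christian, and A.~Wu, \emph{Hard Legendrian unknots}, arXiv:2604.27213, 2026.

\bibitem{CP} Yu.~V. Chekanov and P.~E. Pushkar, \emph{Combinatorics of fronts of Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys \textbf{60} (2005), no.~1, 95--149.

\bibitem{Fu} D.~Fuchs, \emph{Chekanov--Eliashberg invariant of Legendrian knots: existence of augmentations}, J. Geom. Phys. \textbf{47} (2003), 43--65.

\bibitem{Gu} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque \textbf{440} (2023).

\bibitem{GKS} S.~Guillermou, M.~Kashiwara, and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. \textbf{161} (2012), 201--245.

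\bibitem{JT} J.~Johnson and M.~Tomova, \emph{Flipping bridge surfaces and bounds on the stable bridge number}, Algebr. Geom. Topol. \textbf{11} (2011), 1987--2005.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss., vol.~292, Springer, 1990.

\bibitem{KS18} M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal sheaf theory}, J. Appl. Comput. Topol. \textbf{2} (2018), 83--113.

\bibitem{Mi} K.~Mishachev, \emph{The $N$-copy of a topologically trivial Legendrian knot}, J. Symplectic Geom. \textbf{1} (2003), 659--682.

\bibitem{STZ} V.~Shende, D.~Treumann, and E.~Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. \textbf{207} (2017), 1031--1133.

\bibitem{Tr} L.~Traynor, \emph{Generating function polynomials for Legendrian links}, Geom. Topol. \textbf{5} (2001), 719--760.

\end{thebibliography}

\end{document}
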